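\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[in]{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheoremstyle{para}{0.5em}{0.5em}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gred}{\mathrm{gred}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Grothendieck--Serre for constant groups via generic modifications}
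\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bouthier, \v{C}esnavi\v{c}ius, and Scavia: for any field $k$ and any smooth $k$-group $G$, a generically trivial $G$-torsor over a geometrically regular, semilocal $k$-algebra is trivial. The proof covers their nonsmooth groups as well.

As usual, the task is to modify a torsor over a relative projective line until it becomes constant. We place the candidate modifications in a family over an affine space, in which the successful ones form an open subset. Over an infinite residue field, this open has a rational point as soon as it has a geometric one. Group theory is therefore needed only over perfect fields, and pseudo-reductive groups, wound unipotent groups, pseudo-abelian varieties, and purity theorems play no role.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

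\section{The Grothendieck--Serre question for constant groups}

\subsection{The main result}

The question of whether a torsor with a rational section over a smooth variety is Zariski locally trivial goes back to the talks of Serre \cite{Ser58} and Grothendieck \cite{Gro58} in the 1958 Chevalley seminar. For groups defined over an arbitrary base field, it was answered by Bouthier--\v{C}esnavi\v{c}ius--Scavia in \cite[Theorems 1.1.1 and 8.1.2]{BCS25}. The purpose of this article is to reprove their theorem, in the following full form, by a much shorter argument.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:main-ann}
Consider a field $k$, a $k$-group scheme $G$ locally of finite type, its largest smooth $k$-subgroup $G^{\gred}$, and a geometrically regular, semilocal $k$-algebra $R$. Suppose that $G$ is smooth or, more generally, that
\begin{equation}\label{eqn:star}
\text{all the tori of } G_{\kbar} \text{ are contained in } (G^{\gred})_{\kbar}. \tag{$\ast$}
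\end{equation}
Then a $G$-torsor over $R$ that has a point over $\Frac(R)$ has a point over $R$. For \'etale locally trivial torsors, the same holds without \eqref{eqn:star}.
\end{thm}

The condition \eqref{eqn:star} is due to Gabber \cite{Gab12}. By examples of Florence--Gille \cite[Section 7.2]{FG21}, it cannot be omitted for general torsors.

\begin{pp}[Earlier work]
The history of Theorem \ref{thm:main-ann} is as follows.
\begin{itemize}
\item Colliot-Th\'el\`ene--Ojanguren \cite{CTO92} treated infinite perfect fields, and Raghunathan \cite{Rag94} treated reductive groups over infinite fields. According to \cite{BCS25}, Gabber handled finite fields in unpublished work. Florence--Gille \cite{FG21} treated affine $G$ over $R = k[\![t]\!]$.
\item Reductive groups that need not descend to $k$ were treated by Fedorov--Panin \cite{FP15} and Panin \cite{Pan20}. For the recent extension to unramified regular local rings, see Liu \cite{Liu26}.
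\item The only previous proof of the general case that we know of is that of \cite{BCS25}. It establishes purity for torsors under several classes of groups peculiar to imperfect fields, deduces a classification of torsors over $\bP^1$ under quasi-reductive groups, and then uses simply connected covers, Levi subgroups, and Whitehead groups of such groups.
\end{itemize}
\end{pp}

\subsection{Generic modifications of torsors over $\bP^1_A$}

A presentation theorem for smooth varieties, in which no group appears, reduces Theorem \ref{thm:main-ann} in the customary way to the following statement.

\begin{thm}[Theorem \ref{thm:P1}]\label{thm:P1-ann}
Let $G$ be a connected, affine $k$-group of finite type that satisfies \eqref{eqn:star}, and let $A$ be a semilocal $k$-algebra. A $G$-torsor over $\bP^1_A$ that is trivial over an open neighborhood of $\{t = \infty\}$ is trivial over $\{t = 0\}$.
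\end{thm}

The outline of the argument is that of Fedorov--Panin \cite{FP15}. One reglues the torsor along a finite \'etale divisor by a loop built from unipotent elements, so as to trivialize it on the closed fibers, and then a Horrocks type rigidity lemma shows that it is constant. Pulling back along a self-map of $\bP^1$ beforehand, to remove obstructions of finite order, is also a known device, see \cite{Fed22}, \cite{PS23}, \cite{CF23}. Our choice of the divisor and of the unipotent subgroups, as well as a correction by a cocharacter, follows the proof of \cite[Theorem 7.2.1]{BCS25}, which is the closest precedent.

The difference is in how the loop is found. In \cite{BCS25}, a trivializing loop is constructed over each residue field of $A$ and is then lifted to $A$. These fields may be imperfect, which is the source of the difficulty. We construct a loop only over the \emph{algebraic closure} of each infinite residue field, where the Bruhat decomposition of a split reductive group suffices, and we do not lift it. It merely shows that a certain open of an affine space of loops over $A$ is fiberwise nonempty, and any $A$-point of this open will do. Trading a given section for a member of a better behaved family is familiar from comb smoothing, which Bruneaux--Scavia \cite{BS26} applied to torsors under reductive groups over curves with a Henselian base; we do not use that technique.

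The argument does not need $G$ to be smooth. This has a second benefit: to pass from general groups to affine ones it is enough to divide out an honest abelian variety, even though the kernel may be nonsmooth.

We do not reprove the other results of \cite{BCS25}, such as its purity theorems, its classification of torsors over $\bP^1_k$, or its decompositions of loop groups, and we do not use any result of that article.

\subsection{Notation and conventions}

We fix a field $k$ with an algebraic closure $\kbar$. Torsors are right torsors for the fppf topology. For a closed subgroup $G_1 \le G$, the $G_1$-subtorsors of a $G$-torsor $E$ are the preimages of the sections of $E/G_1$. A Noetherian $k$-algebra is \emph{geometrically regular} if it stays regular after every finite extension of $k$, and $\Frac(-)$ is the total ring of fractions. We will use the following standard facts.

\begin{pp}[The largest smooth subgroup]\label{pp:gred}
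By \cite[Lemma C.4.1]{CGP15}, a $k$-group $G$ locally of finite type has a largest smooth closed subgroup $G^{\gred}$, and the two have the same points in every separable field extension of $k$. By looking at generic points, we get $G^{\gred}(X) = G(X)$ for every geometrically regular $k$-scheme $X$.
\end{pp}

\begin{pp}[Split unipotent groups]\label{pp:split}
A \emph{split} unipotent group over a field is a successive extension of copies of $\bG_a$. By induction, its torsors over a scheme $X$ with $H^1(X, \mathscr{O}_X) = 0$ are trivial, and its underlying scheme is an affine space. Over a perfect field, every smooth, connected, unipotent group is split \cite[Corollary 15.5]{Bor91}.
\end{pp}

\begin{pp}[Patching]\label{pp:patch}
Let $\rho\colon C \to X$ be an \'etale map of $k$-schemes that is an isomorphism over a closed subscheme $Y \subset X$. A $G$-torsor over $X$ amounts to a $G$-torsor over $X \setminus Y$, a $G$-torsor over $C$, and an isomorphism between their pullbacks to $C \setminus \rho^{-1}(Y)$. Sections patch in the same way. This is \'etale descent for the cover $\{X \setminus Y,\, C\}$, because $C \times_X C$ is the union of two opens, the diagonal and the preimage of $X \setminus Y$.
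\end{pp}

\section{Generators and characters of the reductive quotient}\label{sec:groups}

In this section, $G$ is a connected, affine $k$-group of finite type that satisfies \eqref{eqn:star}. Over the perfect closure of $k$, the reduced subgroup of $G$ has a reductive quotient. In \S\ref{sec:data} we choose a torus and two affine spaces in $G$ over a finite \emph{separable} extension of $k$, and in \S\ref{sec:generate} we check that they generate this quotient.

\subsection{Subgroups defined over a separable extension}\label{sec:data}

\begin{pp}[The subgroups $U_M(\lambda)$]\label{pp:dynamic}
Let $\lambda$ be an action of $\bG_m$ on a smooth, affine group $M$ over a field, for instance, conjugation through a cocharacter. The points $m$ with $\lim_{c \to 0} \lambda(c) \cdot m = 1$ form a closed subgroup $U_M(\lambda)$. It is smooth, connected, and split unipotent, and its Lie algebra is the sum of the positive weight spaces of $\mathrm{Lie}(M)$. Its formation commutes with field extension and with intersection with $\lambda$-stable, smooth, closed subgroups. An equivariant surjection $M \to M'$ of smooth, connected, affine groups induces a surjection $U_M(\lambda) \to U_{M'}(\lambda)$. For these basic facts, see \cite[2.1.8--2.1.11]{CGP15}.
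\end{pp}

\begin{pp}[Notation]\label{pp:data}
Let $k'$ be the perfect closure of $k$. We set
\[
G' := (G_{k'})_{\mathrm{red}}, \qquad N := \text{the unipotent radical of } G', \qquad \Gbar := G'/N.
\]
Thus $G'$ is a smooth, connected $k'$-group that has the same points as $G$ in reduced $k'$-algebras, $N$ is split unipotent, and $\Gbar$ is reductive.

By Grothendieck's theorem \cite[Theorem 18.2]{Bor91}, the smooth group $H := G^{\gred}$ contains a $k$-torus that stays maximal over $\kbar$. We choose a finite separable extension $\ell/k$ that splits it and let $T \le H_\ell$ be the resulting split torus. The field $\ell' := \ell \otimes_k k'$ is the perfect closure of $\ell$. By \eqref{eqn:star}, the torus $T_{\ell'}$ is geometrically maximal in $G'_{\ell'}$, so it maps isomorphically onto a split maximal torus of $\Gbar_{\ell'}$. We let $Q^\vee \subset X_*(T)$ be the span of the coroots of $\Gbar_{\ell'}$ and set
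\[
e := \text{the order of the torsion subgroup of } X_*(T)/Q^\vee.
\]
Finally, we choose a $\lambda \in X_*(T)$ that is not orthogonal to any root of $\Gbar_{\ell'}$ and set
\[
U^+ := U_{H_\ell}(\lambda), \qquad U^- := U_{H_\ell}(-\lambda).
\]
As schemes, $U^+$ and $U^-$ are affine spaces over $\ell$.
\end{pp}

\subsection{Comparison with the reductive quotient}\label{sec:generate}

\begin{lemma}\label{lem:generate}
For a field extension $F/\ell'$, let $\Gamma(F) \le \Gbar(F)$ be the subgroup generated by the images of $U^+(F)$ and $U^-(F)$. Then
\[
\Gbar(F) = \Gamma(F)\, T(F), \qquad \text{and} \qquad \mu(c) \in \Gamma(F) \quad \text{for all } \mu \in Q^\vee,\ c \in F^\times.
\]
\end{lemma}

\begin{proof}
We view all the groups over $\ell'$ and first show that $U := U_{G'}(\lambda)$ lies in $H$. Choose a $c \in \kbar^{\times}$ with $c^w \neq 1$ for all the weights $w > 0$ of $\lambda$ on $\mathrm{Lie}(U)$, and consider the morphism
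\[
U_{\kbar} \to U_{\kbar}, \qquad u \mapsto \big(u \lambda(c) u^{-1}\big) \cdot \lambda(c)^{-1}.
\]
Its differential at the identity is the invertible map $1 - \mathrm{Ad}(\lambda(c))$, so it is dominant. For $u \in U(\kbar)$, each of the two displayed factors lies in a torus, and hence in $H(\kbar)$ by \eqref{eqn:star}. Thus $U \le H$, that is, $U^+ = U_{G'}(\lambda)$. Likewise, $U^- = U_{G'}(-\lambda)$.

By \S\ref{pp:dynamic}, the maps $U^{\pm} \to U_{\Gbar}(\pm\lambda)$ are then surjective with split unipotent kernels $U_N(\pm\lambda)$, so they are surjective on $F$-points. Their targets are the unipotent radicals of two opposite Borel subgroups containing $T$. Therefore, $\Gamma(F)$ is generated by the $F$-points of the root groups of $\Gbar$, and it is normalized by $T(F)$. Since $\mathrm{SL}_2(F)$ is generated by unitriangular matrices, for every root $\alpha$ the group $\Gamma(F)$ contains $\alpha^\vee(F^\times)$ and a representative of the reflection in $\alpha$. The first of these gives the claim about $Q^\vee$. The second and the Bruhat decomposition \cite[Theorem 21.15]{Bor91} give $\Gbar(F) = \Gamma(F)\,T(F)$.
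\end{proof}

\begin{lemma}\label{lem:characters}
If $\mu \in X_*(T)$ is orthogonal to every character of $G_\ell$, then $e\mu \in Q^\vee$.
\end{lemma}

\begin{proof}
We need $\mu$ to be torsion modulo $Q^\vee$, that is, to be orthogonal to every $\chi \in X^*(T)$ that kills $Q^\vee$. Such a $\chi$ extends to a character of the split reductive group $\Gbar_{\ell'}$ by \cite[II.1.18]{Jan03}, and hence to one of $G'_{\ell'}$. It suffices to extend a positive power of $\chi$ to a character of $G_\ell$.

In characteristic $0$ we have $G'_{\ell'} = G_\ell$. In characteristic $p > 0$, lift $\chi$ to a function $\phi$ on $G_{\ell'}$. We have $\phi(1) = 1$, and the function $\phi(xy) - \phi(x)\phi(y)$ on $G_{\ell'} \times G_{\ell'}$ is nilpotent. Thus $\phi^{p^m}$ is a character for large $m$. Since $\ell'/\ell$ is purely inseparable, for large $m$ it is also defined over $\ell$.
\end{proof}

\section{Torsors over $\bP^1_A$ that are trivial near infinity}

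We prove Theorem \ref{thm:P1-ann} in \S\ref{sec:modify}, after recording two lemmas about torsors over projective lines in \S\ref{sec:two-lemmas}.

\subsection{Openness of constancy and triviality over the affine line}\label{sec:two-lemmas}

Both lemmas use Chevalley's theorem \cite[Theorem 4.27]{Mil17}: a closed subgroup of an affine group of finite type over a field is the schematic stabilizer of a line in a finite-dimensional representation. The first lemma is well known, compare with \cite[Proposition 9.6]{PSV15} and \cite[Proposition 3.1]{CF23}. We include a proof to make it plain that smoothness is irrelevant.

\begin{lemma}\label{lem:open}
Let $G$ be an affine $k$-group of finite type, let $S$ be a $k$-scheme, and let $E$ be a $G$-torsor over $\bP^1_S$. There is an open $S^\circ \subset S$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{m:open-a} every field-valued point of $S$ over which $E$ becomes trivial factors through $S^\circ$;
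\item\label{m:open-b} the restriction of $E$ to $\bP^1_{S^\circ}$ is the pullback of a $G$-torsor over $S^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $G$ into some $\GL_m$, in which it is the stabilizer of a line $D$ in a representation $M$ of $\GL_m$. The torsor $E$ gives a vector bundle $\mathscr{V}$ of rank $m$ and a line subbundle $\mathscr{D}$ of the associated bundle $M(\mathscr{V})$. We recover $E$ from this pair as the sheaf of those frames of $\mathscr{V}$ that carry $D$ onto $\mathscr{D}$.

Let $S^\circ$ be the set of $s \in S$ for which both $\mathscr{V}_s$ and $\mathscr{D}_s$ are trivial. The splitting type of a vector bundle on $\bP^1$ does not change under field extension, so \ref{m:open-a} holds. Let $q \colon \bP^1_S \to S$ be the projection and let $s \in S^\circ$. Since $H^1(\mathscr{V}_s) = 0$, near $s$ the sheaf $q_*\mathscr{V}$ is locally free and commutes with base change. The map $q^*q_*\mathscr{V} \to \mathscr{V}$ is then an isomorphism on the $s$-fiber, and hence, by properness, over a neighborhood of $s$. The same applies to $\mathscr{D}$. Thus $S^\circ$ is open, and over it both bundles are pulled back from the base. The functor $q^*$ is fully faithful on vector bundles, so the inclusion $\mathscr{D} \subset M(\mathscr{V})$ is pulled back as well. Over $S^\circ$, the torsors $E$ and $q^*(E|_{t = 0})$ therefore give isomorphic pairs, which proves \ref{m:open-b}.
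\end{proof}

The second lemma is the classical reduction to a Borel subgroup.

\begin{lemma}\label{lem:A1}
Let $G$ and $G'$ be as in \textup{\S\ref{pp:data}}, let $\Omega/k$ be a field that is finite or algebraically closed, and let $E$ be a $G$-torsor over $\bP^1_\Omega$ with a section $\eps$ over a nonempty open. Then $\eps$ factors through a $G'$-subtorsor $E' \subset E$ that is trivial over $\bA^1_\Omega$.
\end{lemma}

\begin{proof}
The group $G'_\Omega$ has a Borel subgroup $B$, and torsors over $\Omega$ under tori are trivial: for finite $\Omega$, both claims are Lang's theorem \cite[16.5--16.6]{Bor91}. The quotient $G_\Omega/B$ is proper because its reduced subscheme is $G'_\Omega/B$. By Chevalley's theorem, it is then equivariantly a closed subscheme of a projective space, so $E/B$ is projective over $\bP^1_\Omega$. By the valuative criterion, the section of $E/B$ induced by $\eps$ extends to $\bP^1_\Omega$. Thus $\eps$ factors through a $B$-subtorsor, and we let $E'$ be the $G'$-subtorsor that it generates.

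It remains to see that $B$-torsors over $\bA^1_\Omega$ are trivial. Since $B$ is an extension of a torus $T_0$ by a split unipotent group, by \S\ref{pp:split} it suffices to consider $T_0$-torsors. These become trivial over the principal ideal domain $\overline{\Omega}[t]$, so they are classified by the Galois cohomology of $T_0(\overline{\Omega}[t]) = T_0(\overline{\Omega})$, that is, by $H^1(\Omega, T_0) = 0$.
\end{proof}

\subsection{A generic modification is constant}\label{sec:modify}

We turn to the main argument.

\begin{thm}\label{thm:P1}
Let $G$ be a connected, affine $k$-group of finite type that satisfies \eqref{eqn:star}, let $A$ be a semilocal $k$-algebra, and let $E$ be a $G$-torsor over $\bP^1_A$. If $E$ has a section $\eps$ over an open $V \subset \bP^1_A$ that contains $\{t = \infty\}$, then $E|_{t = 0}$ is trivial.
\end{thm}

\begin{proof}
The self-map $t \mapsto t^2/(t-1)$ of $\bP^1$ fixes $0$ and $\infty$ and sends $1$ to $\infty$. After pulling back along it, we may assume that $E|_{t = 1}$ is trivial, so it suffices to show that
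\[
E|_{t = 0} \simeq E|_{t = 1}.
\]
We use the notation of \S\ref{pp:data} and, for a $k$-algebra $A'$, write $A'_\ell := A' \otimes_k \ell$.

\medskip
\emph{Step 1: modifications.} Write $\ell = k(\theta)$ with $\theta \neq 0$, let $P \in k[t]$ be the monic minimal polynomial of $\theta$, let $d$ be its degree, and set $Y := \{P = 0\}$ and $\tau := t - \theta \in \ell[t]$. The rational function
\[
f := \big(t^d/P(t)\big)^e
\]
defines a self-map of $\bP^1_k$, and we also write $f$ for its base changes. We have $f(0) = 0$ and $f(\infty) = 1$, and $f^{-1}(\bA^1) = \bP^1 \setminus Y$. Since $P$ is separable, $1/f$ is $\tau^e$ times a unit of $\ell[\tau]_{(\tau)}$.

Let $C \subset \bA^1_{A_\ell}$ be the open on which $P/\tau$ is invertible and which maps into $f^{-1}(V)$. The map $C \to \bP^1_A$ is \'etale, and the preimage of $Y_A$ is $\{\tau = 0\} = \Spec A_\ell$, which maps isomorphically onto $Y_A$. For an $A$-algebra $A'$ and a loop
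\[
\gamma \in G(A'_\ell[\tau^{\pm 1}]),
\]
we use \S\ref{pp:patch} to define a $G$-torsor $E_\gamma$ over $\bP^1_{A'}$. Namely, we patch $f^*E$ over $\bP^1_{A'} \setminus Y_{A'}$ with the trivial torsor over $C_{A'}$ by identifying, away from $\{\tau = 0\}$, the unit section of the latter with $(f^*\eps)\gamma$. The construction commutes with base change in $A'$. Since $Y$ misses $0$ and $\infty$,
\begin{equation}\label{eqn:fibers}
E_\gamma|_{t = 0} \cong (E|_{t = 0})_{A'} \qquad \text{and} \qquad E_\gamma|_{t = \infty} \cong (E|_{t = 1})_{A'}.
\end{equation}
Thus, it suffices to find a $\gamma$ over $A' = A$ for which $E_\gamma$ is pulled back from $\Spec A$.

\medskip
\emph{Step 2: the closed fibers.} For a maximal ideal $\fm \subset A$, let $\Omega_\fm$ be $A/\fm$ if this field is finite, and an algebraic closure of $A/\fm$ otherwise. Set $\Omega := \prod_\fm \Omega_\fm$. This is a finite product of perfect fields, so it is a $k'$-algebra. Lemma \ref{lem:A1} gives a $G'$-subtorsor $E' \subset E_\Omega$ that contains $\eps$, as well as a section of $E'$ over $\bA^1_\Omega$. Generically, this section is
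\[
\eps g \qquad \text{for some} \qquad \textstyle g \in \prod_\fm G'(\Omega_\fm(t)).
\]
Write $\Omega_\ell = \prod_i L_i$ as a finite product of fields. Each $L_i$ is an extension of $\ell'$ and determines a point $y_i \in \Spec A_\ell$. Set $F_i := L_i(t) = L_i(\tau)$ and let $\overline{g}_i \in \Gbar(F_i)$ be the image of $g$. By Lemma \ref{lem:generate}, and since $T$ is split, there is a $\nu_i \in X_*(T)$ with
\begin{equation}\label{eqn:decompose}
\overline{g}_i \in \Gamma(F_i) \cdot \nu_i(t^{-1}) \cdot T\big(L_i[t^{-1}]_{(t^{-1})}\big).
\end{equation}

A character $\chi$ of $G_\ell$ turns $E$ into a line bundle over $\bP^1_{A_\ell}$. Over $L_i$, this line bundle has the basis $\eps$ near $\infty$ and the basis $\chi(g)\eps$ over $\bA^1$, so its degree is the order of $\chi(g)$ at $\infty$. Since $\chi$ kills the unipotent groups $N$ and $U^\pm$, this order is $\langle \chi, \nu_i \rangle$ by \eqref{eqn:decompose}. The fiberwise degree of a line bundle is locally constant. Lemma \ref{lem:characters} therefore shows that $e(\nu_i - \nu_j) \in Q^\vee$ whenever $y_i$ and $y_j$ lie in the same connected component of $\Spec A_\ell$. This semilocal scheme has finitely many connected components, so there is a locally constant function
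\begin{equation}\label{eqn:nu}
\nu \colon \Spec A_\ell \to X_*(T) \qquad \text{with} \qquad e\nu_i - \nu(y_i) \in Q^\vee \quad \text{for all } i.
\end{equation}
We view $\nu$ as a cocharacter of $T$ over $A_\ell$, so that it gives a loop $\nu(\tau) \in T(A_\ell[\tau^{\pm 1}])$.

\medskip
\emph{Step 3: an affine space of loops.} Set $\cO_i := L_i[\tau]_{(\tau)}$ and substitute $f$ for $t$ in \eqref{eqn:decompose}. Since $1/f \in \tau^e \cO_i^\times$, we get
\[
f^*\overline{g}_i \in \Gamma(F_i) \cdot \nu_i(\tau)^e \cdot T(\cO_i) = \Gamma(F_i) \cdot \nu(\tau) \cdot T(\cO_i),
\]
where the equality follows from \eqref{eqn:nu} and Lemma \ref{lem:generate}. For an $n \ge 1$, consider the affine space $W := (U^+ \times U^-)^n$ over $\ell$, with a fixed choice of coordinates, and the product map $\pi \colon W \to G_\ell$. By the definition of $\Gamma(F_i)$, if $n$ is large enough, then for every $i$ there is a $w_i \in W(F_i)$ such that, in $\Gbar(F_i)$,
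\begin{equation}\label{eqn:integral}
\big(\pi(w_i)\, \nu(\tau)\big)^{-1} \cdot f^*\overline{g}_i \in \Gbar(\cO_i).
\end{equation}
For the $\tau$-adic topology, $\Gbar(\cO_i)$ is open in $\Gbar(F_i)$, so \eqref{eqn:integral} is an open condition on $w_i$. Since $L_i[\tau^{\pm 1}]$ is dense in $F_i$, we may choose the $w_i$ to have Laurent polynomials in $\tau$ as coordinates. We fix an $r$ such that only the powers $\tau^j$ with $|j| \le r$ occur in them.

For an $A$-algebra $A'$, let $S(A') \subset W(A'_\ell[\tau^{\pm 1}])$ be the set of points whose coordinates involve only these powers of $\tau$. A $k$-basis of $\ell$ identifies the functor $S$ with an affine space over $A$. Each $w \in S(A')$ gives a loop
\[
\gamma(w) := \pi(w)\, \nu(\tau) \in G(A'_\ell[\tau^{\pm 1}]),
\]
and the $w_i$ together form a point $w_\Omega \in S(\Omega)$.

\medskip
\emph{Step 4: the torsor $E_\gamma$ is trivial for $\gamma := \gamma(w_\Omega)$.} The ring $\Omega_\ell[\tau^{\pm 1}]$ is reduced, so $\gamma$ is a point of $G'$. The patching of Step 1 then applies to $E'$ and gives a $G'$-subtorsor $E'_\gamma \subset E_\gamma$ over $\bP^1_\Omega$. Over $\bP^1_\Omega \setminus Y_\Omega = f^{-1}(\bA^1_\Omega)$, this subtorsor has the section $f^*(\eps g)$. In terms of the trivialization over $C_\Omega$, this section is $\gamma^{-1} \cdot f^*g$. By \eqref{eqn:integral}, the induced section of the $\Gbar$-torsor $E'_\gamma/N$ extends across $Y_\Omega$. Thus $E'_\gamma$ has an $N$-subtorsor over all of $\bP^1_\Omega$. The latter is trivial by \S\ref{pp:split}, since $H^1(\bP^1_\Omega, \mathscr{O}) = 0$. Hence $E_\gamma$ is trivial.

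\medskip
\emph{Step 5: a loop over $A$.} The universal point of $S$ gives a $G$-torsor over $\bP^1_S$ whose pullback along any $w \in S(A')$ is $E_{\gamma(w)}$. Let $S^\circ \subset S$ be the open that Lemma \ref{lem:open} associates to it. By Step 4, the point $w_\Omega$ lies in $S^\circ$.

It follows that $S^\circ$ has an $(A/\fm)$-point for every $\fm$. Indeed, if $A/\fm$ is finite, then $w_\Omega$ supplies one. If $A/\fm$ is infinite, then $S^\circ_{A/\fm}$ is a nonempty open of an affine space over an infinite field, so it has a rational point. By the Chinese remainder theorem, these finitely many points lift to a single $w \in S(A)$. The open $w^{-1}(S^\circ) \subset \Spec A$ contains all the closed points, so $w \in S^\circ(A)$. By Lemma \ref{lem:open}~\ref{m:open-b}, the torsor $E_{\gamma(w)}$ is pulled back from $\Spec A$, and \eqref{eqn:fibers} gives $E|_{t = 0} \simeq E|_{t = 1}$.
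\end{proof}

\section{Generically trivial torsors are trivial over semilocal rings}

To deduce the main result from Theorem \ref{thm:P1}, we make the group connected and affine in \S\ref{sec:to-affine} and then move the torsor to the projective line in \S\ref{sec:to-P1}.

\subsection{Passage to connected, affine groups}\label{sec:to-affine}

The following reduction is standard: its treatment of abelian varieties goes back to \cite{Ser58}. In contrast to \cite[Theorem 3.2.2]{BCS25}, we do not need the resulting subgroup to be smooth.

\begin{lemma}\label{lem:to-affine}
A $k$-group $G$ locally of finite type that satisfies \eqref{eqn:star} has a connected, affine, closed $k$-subgroup $G_1$ of finite type such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{m:aff-a} $G_1$ satisfies \eqref{eqn:star};
\item\label{m:aff-b} every generically trivial $G$-torsor over a regular domain $R$ that is a $k$-algebra has a generically trivial $G_1$-subtorsor.
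\end{enumerate}
\end{lemma}

\begin{proof}
The identity component $G^0$ is of finite type and $G/G^0$ is \'etale. By the Barsotti--Chevalley theorem, every connected $k$-group of finite type has a connected, affine, normal subgroup, possibly nonsmooth, whose quotient is an abelian variety, see \cite[Section 4.3]{Bri17}. We let $G_1$ be such a subgroup of $G^0$.

\ref{m:aff-a} The smooth group $H := (G^{\gred})^0$ contains a $k$-torus $T$ such that every torus of $H_{\kbar}$ is $H(\kbar)$-conjugate to a subtorus of $T_{\kbar}$. This is the existence and conjugacy of maximal tori, for which $H$ need not be affine, see \cite[Lemma C.4.4 and Proposition C.4.5]{CGP15}. Tori map trivially to abelian varieties, so $T \le G_1$. By normality, $(h, x) \mapsto hxh^{-1}$ is then a morphism $H \times T \to G_1$. Its source is smooth, so it factors through $G_1^{\gred}$ by \S\ref{pp:gred}. Thus $(G_1^{\gred})_{\kbar}$ contains every torus of $H_{\kbar}$, and so, by \eqref{eqn:star} for $G$, every torus of $G_{\kbar}$.

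\ref{m:aff-b} Set $K := \Frac(R)$ and let $Q$ be either $G/G^0$ or $G^0/G_1$. For every regular domain $R'$ over $k$, we have $Q(R') = Q(\Frac(R'))$. In the first case, this holds because $Q$ is a disjoint union of finite $k$-schemes and $R'$ is normal. In the second, it is Weil's theorem that a rational section of an abelian scheme over a regular base is defined everywhere \cite[Section 8.4, Corollary 6]{BLR90}. Since $Q$ is smooth, its torsors are \'etale locally trivial. By \'etale descent, every $K$-point of a $Q$-torsor over $R$ therefore extends uniquely to an $R$-point.

Now let $E$ be a $G$-torsor over $R$ with a point $x \in E(K)$. The image of $x$ in $E/G^0$ extends to an $R$-point, whose preimage is a $G^0$-subtorsor $E^0$ containing $x$. In turn, the image of $x$ in $E^0/G_1$ extends to an $R$-point, whose preimage is a $G_1$-subtorsor containing $x$.
\end{proof}

\subsection{Passage to the projective line and the end of the proof}\label{sec:to-P1}

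Like the earlier proofs, we rely on a presentation theorem of Quillen--Gabber type. The following version, due to Panin, holds over every field, including finite ones.

\begin{thm}[{\cite[Theorem 1.2]{Pan19}}]\label{thm:presentation}
Let $X$ be a smooth, affine, irreducible $k$-variety, let $R$ be its semilocal ring at finitely many closed points, and let $a \in k[X]$ be a nonzero function that vanishes at these points. There exist a monic $h \in R[t]$, an affine scheme $C$, and $k$-morphisms
\[
\rho \colon C \to \bA^1_R, \qquad \varphi \colon C \to X, \qquad \delta \colon \Spec R \to C
\]
such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho$ is \'etale and is an isomorphism over $\{h = 0\}$;
\item $\varphi$ maps $C \setminus \rho^{-1}(\{h = 0\})$ into $X \setminus \{a = 0\}$;
\item $\rho \circ \delta$ is the zero section and $\varphi \circ \delta$ is the canonical map. \qed
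\end{enumerate}
\end{thm}

\begin{thm}\label{thm:main}
Let $R$ be a geometrically regular, semilocal $k$-algebra and let $E$ be a generically trivial torsor over $R$ under a $k$-group scheme $G$ locally of finite type. Then $E$ is trivial in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{m:main-i} $G$ satisfies \eqref{eqn:star}, for instance, $G$ is smooth;
\item\label{m:main-ii} $E$ becomes trivial over an \'etale cover of $R$.
\end{enumerate}
\end{thm}

\begin{proof}
The regular ring $R$ is a finite product of domains, so we may assume that it is a domain, with fraction field $K$.

\ref{m:main-i} By Lemma \ref{lem:to-affine}, we may assume that $G$ is connected, affine, and of finite type. By Popescu's theorem \cite[Tag 07GC]{SP}, our $R$ is a filtered colimit of smooth $k$-algebras. Moreover, $E$ becomes trivial after inverting some nonzero element of $R$. By a limit argument, $E$ is therefore the pullback of a $G$-torsor $E_X$ over a smooth, affine, irreducible $k$-variety $X$ that is trivial over $X \setminus \{a = 0\}$ for some nonzero $a \in k[X]$.

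Choose finitely many closed points of $X$ so that the image of each closed point of $\Spec R$ specializes to one of them. The map $\Spec R \to X$ factors through the semilocal ring of $X$ at these points, so we may replace $R$ by this ring. If $\dim X = 0$, then $a$ is a unit and $E$ is trivial. Otherwise, we multiply $a$ by a nonzero function to make it vanish at the chosen points, and we apply Theorem \ref{thm:presentation}.

Since $h$ is monic, $Z := \{h = 0\}$ is closed in $\bP^1_R$ and misses $\{t = \infty\}$. The torsor $\varphi^*E_X$ over $C$ is trivial away from $\rho^{-1}(Z)$. By \S\ref{pp:patch}, it patches with the trivial torsor over $\bP^1_R \setminus Z$ to a $G$-torsor $\mathcal{E}$ over $\bP^1_R$. This $\mathcal{E}$ is trivial near $\{t = \infty\}$, and
\[
\mathcal{E}|_{t = 0} \cong \delta^*\rho^*\mathcal{E} \cong \delta^*\varphi^*E_X \cong E.
\]
Theorem \ref{thm:P1} shows that $E$ is trivial.

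\ref{m:main-ii} Let $R \to R'$ be an \'etale cover with a point $x' \in E(R')$. By \S\ref{pp:gred}, the groups $G$ and $G^{\gred}$ have the same points in the geometrically regular $k$-algebras $R' \otimes_R R'$ and $K \otimes_R R'$. The first equality shows that the cocycle of $x'$ takes values in $G^{\gred}$, so $x' \cdot G^{\gred}$ descends to a $G^{\gred}$-subtorsor of $E$. The second shows that this subtorsor contains every $K$-point of $E$. It is then trivial by \ref{m:main-i}, and hence so is $E$.
\end{proof}

\begin{thebibliography}{CGP15}

\bibitem[B\v{C}S25]{BCS25} A.~Bouthier, K.~\v{C}esnavi\v{c}ius, and F.~Scavia, \emph{Generically trivial torsors under constant groups}, arXiv:2505.00505 (2025).

\bibitem[BLR90]{BLR90} S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3), vol.~21, Springer, 1990.

\bibitem[Bor91]{Bor91} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Grad. Texts in Math., vol.~126, Springer, 1991.

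\bibitem[Bri17]{Bri17} M.~Brion, \emph{Some structure theorems for algebraic groups}, Algebraic groups: structure and actions, Proc. Sympos. Pure Math., vol.~94, Amer. Math. Soc., 2017, 53--126.

\bibitem[BS26]{BS26} M.~Bruneaux and F.~Scavia, \emph{Comb smoothing and local triviality of homogeneous spaces over a relative curve}, arXiv:2607.02014 (2026).

\bibitem[\v{C}F23]{CF23} K.~\v{C}esnavi\v{c}ius and R.~Fedorov, \emph{Unramified Grothendieck--Serre for isotropic groups}, arXiv:2311.08660 (2023).

\bibitem[CGP15]{CGP15} B.~Conrad, O.~Gabber, and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., New Math. Monogr., vol.~26, Cambridge Univ. Press, 2015.

\bibitem[CTO92]{CTO92} J.-L.~Colliot-Th\'el\`ene and M.~Ojanguren, \emph{Espaces principaux homog\`enes localement triviaux}, Publ. Math. IH\'ES \textbf{75} (1992), 97--122.

\bibitem[Fed22]{Fed22} R.~Fedorov, \emph{On the Grothendieck--Serre conjecture about principal bundles and its generalizations}, Algebra Number Theory \textbf{16} (2022), 447--465.

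\bibitem[FG21]{FG21} M.~Florence and P.~Gille, \emph{Residues on affine Grassmannians}, J. Reine Angew. Math. \textbf{776} (2021), 119--150.

\bibitem[FP15]{FP15} R.~Fedorov and I.~Panin, \emph{A proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing infinite fields}, Publ. Math. IH\'ES \textbf{122} (2015), 169--193.

\bibitem[Gab12]{Gab12} O.~Gabber, \emph{On pseudo-reductive groups and compactification theorems}, Oberwolfach Rep. \textbf{9} (2012), 2371--2374.

\bibitem[Gro58]{Gro58} A.~Grothendieck, \emph{Torsion homologique et sections rationnelles}, S\'eminaire C.~Chevalley, Anneaux de Chow et applications, expos\'e~5, 1958.

\bibitem[Jan03]{Jan03} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Math. Surveys Monogr., vol.~107, Amer. Math. Soc., 2003.

\bibitem[Liu26]{Liu26} F.~Liu, \emph{The unramified Grothendieck--Serre conjecture}, arXiv:2609.20015 (2026).

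\bibitem[Mil17]{Mil17} J.~S.~Milne, \emph{Algebraic groups}, Cambridge Stud. Adv. Math., vol.~170, Cambridge Univ. Press, 2017.

\bibitem[Pan19]{Pan19} I.~Panin, \emph{Nice triples and moving lemmas for motivic spaces}, Izv. Math. \textbf{83} (2019), 796--829. Numbering as in arXiv:1707.01755.

\bibitem[Pan20]{Pan20} I.~Panin, \emph{Proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing a field}, Izv. Math. \textbf{84} (2020), 780--795.

\bibitem[PS23]{PS23} I.~Panin and A.~Stavrova, \emph{On the Gille theorem for the relative projective line}, arXiv:2305.16627 (2023).

\bibitem[PSV15]{PSV15} I.~Panin, A.~Stavrova, and N.~Vavilov, \emph{On Grothendieck--Serre's conjecture concerning principal $G$-bundles over reductive group schemes: I}, Compos. Math. \textbf{151} (2015), 535--567.

\bibitem[Rag94]{Rag94} M.~S.~Raghunathan, \emph{Principal bundles admitting a rational section}, Invent. Math. \textbf{116} (1994), 409--423; erratum, \textbf{121} (1995), 223.

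\bibitem[Ser58]{Ser58} J.-P.~Serre, \emph{Espaces fibr\'es alg\'ebriques}, S\'eminaire C.~Chevalley, Anneaux de Chow et applications, expos\'e~1, 1958.

\bibitem[SP]{SP} \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
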